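\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{center}
{\LARGE INVARIANT MEANS AND THE COHOMOLOGY\\[4pt] OF TENSOR PRODUCTS OF\\[8pt] TYPE II$_1$ VON NEUMANN ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We give a short proof, by averaging, of the theorem of Pop and Smith that $H^2(M\vt N,M\vt N)=0$ for all type II$_1$ von Neumann algebras $M$ and $N$. The argument works unchanged in every positive degree.
\end{abstract}

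\section{Introduction}\label{sec1}

Kadison \cite{K} and Sakai \cite{S} proved that a von Neumann algebra $P$ has only inner derivations. The Kadison--Ringrose conjecture is the corresponding assertion in higher degrees: the bounded Hochschild cohomology groups $H^n(P,P)$ vanish for all $n\ge1$. The type I and hyperfinite cases were settled in \cite{KR1,KR2}, and completely bounded methods then dealt with properly infinite algebras and McDuff factors \cite{CES}. Further results in type II$_1$ covered factors with a Cartan subalgebra \cite{SSc,Cam} or with property $\Gamma$ \cite{CPSS}. Pop and Smith \cite{PS} added the vanishing of $H^2(P,P)$ when $P=M\vt N$ is a tensor product of any two type II$_1$ algebras. Our purpose is to give a short proof of their theorem.

The proof in \cite{PS} uses hyperfinite subalgebras with central relative commutant, a Grothendieck type inequality, the vanishing of completely bounded cohomology, extended cobounding into the basic construction, and two theorems of Christensen on derivations. The result also follows from the recent solution of the full conjecture by OpenAI \cite{OA}. That proof builds a random walk on the unitary group from Popa's free independence theorem, and establishes a Liouville property for it using martingales, ultrapowers and a rigidity theorem for free unitaries. Both proofs first pass to normal cocycles, and both need further reductions to remove separability and faithful trace hypotheses.

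None of this is needed below. We quote no theorem on cohomology or derivations. Beyond the basic structure of finite algebras, we use three textbook facts: the representation of a completely bounded linear map, the invariant mean on weakly almost periodic functions, and the normal part of a functional. The main observation is the following. If a bounded map $T$ on $M\vt N$ is a left module map over large matrix subalgebras of $N$, and $\tau$ is a normal tracial state, then $u\mapsto\tau(u^*T(u))$ is weakly almost periodic on the unitary group of $M$. We may therefore average $T$ over that group as if it were amenable. The result is a left $M$-module map, which can in turn be averaged over the unitary group of $N$.

Several of the ingredients have earlier sources. Averaging over an amenable group and taking normal parts are devices from \cite{KR2,JKR}. Obtaining a primitive from a projection onto module maps is the method of Christensen and Sinclair \cite{CS,SSbook}; it is applied to a single variable of the cocycle in \cite{SSc} and \cite{OA}. Matrix algebras in one tensor factor are used to force complete boundedness on the other in \cite{CES} and \cite[Lemma 2.1]{PS}. Finally, Lemma \ref{lem3.1} adapts three ideas from the theory of Herz--Schur multipliers: Haagerup's passage from maps to functions on a group \cite{H}, Jolissaint's proof of their factorization through Hilbert space \cite{Jo}, and their weak almost periodicity \cite{X}, which provides the invariant mean used in \cite{HKL}. What we contribute is the way these are combined.

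Section \ref{sec2} fixes notation and states the facts to be quoted. In Section \ref{sec3} we average an arbitrary bounded map to a module map over the algebraic tensor product. Section \ref{sec4} passes to the ultraweak closure and deduces the theorem. We refer to \cite{SSbook} for cohomology, to \cite{Pa} for completely bounded maps, and to \cite{T} for von Neumann algebras.

\section{Preliminaries and notation}\label{sec2}

For a von Neumann algebra $P$, let $\cl L^n(P)$ be the space of bounded $n$-linear maps from $P^n$ to $P$, with $\cl L^0(P)=P$. The coboundary of $\phi\in\cl L^n(P)$ is
\begin{align}
\partial\phi(a_1,\dots,a_{n+1})={}&a_1\phi(a_2,\dots,a_{n+1})+\sum_{i=1}^n(-1)^i\phi(a_1,\dots,a_ia_{i+1},\dots,a_{n+1})\notag\\
&+(-1)^{n+1}\phi(a_1,\dots,a_n)a_{n+1}.\label{eq2.1}
\end{align}
The statement $H^n(P,P)=0$ means that each $\phi\in\cl L^n(P)$ with $\partial\phi=0$ equals $\partial\xi$ for some $\xi\in\cl L^{n-1}(P)$. We write $\cl U(P)$ for the unitary group, and put $L_a(x)=ax$ and $R_a(x)=xa$ for $a,x\in P$. A map $T\in\cl L^1(P)$ is \emph{left $X$-modular}, for a subset $X\subseteq P$, if $TL_a=L_aT$ for all $a\in X$.

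All groups are given the discrete topology. A \emph{mean} on a group $G$ is a state $m$ on $\ell^\infty(G)$. If $F\colon G\to P$ is bounded, then $\int F(u)\,dm(u)$ denotes the element of $P=(P_*)^*$ whose value at $\omega\in P_*$ is $m(\omega\circ F)$. This operation is linear and contractive, fixes constants, and commutes with left and right multiplication by elements of $P$. The right translates of $f\in\ell^\infty(G)$ are $f_v(u)=f(uv)$, $v\in G$. A mean is \emph{right invariant} if $m(f_v)=m(f)$ for all $f$ and $v$. The function $f$ is \emph{weakly almost periodic} if its right translates form a relatively weakly compact subset of $\ell^\infty(G)$.

\begin{lem}\label{lem2.1}
If $N$ is a type {\rm II}$_1$ von Neumann algebra, then there is a subgroup $G\subseteq\cl U(N)$ which has a right invariant mean and whose linear span contains a unital copy of $\bb M_{2^k}$ for every $k\ge1$.
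\end{lem}

\begin{proof}
The identity of $N$ is the sum of two equivalent orthogonal projections \cite[V.1.35]{T}, so $N\cong\bb M_2\otimes N_1$ with $N_1$ of type II$_1$. Iterating, we obtain unital subalgebras $\bb M_2\subseteq\bb M_4\subseteq\cdots$ of $N$, the inclusions being $a\mapsto a\otimes I_2$. The signed permutation matrices form a finite group $G_k$ spanning $\bb M_{2^k}$, and $G_k\subseteq G_{k+1}$. Let $G=\bigcup_kG_k$. Any weak$^*$ cluster point of the uniform averages over the groups $G_k$ is a right invariant mean on $G$.
\end{proof}

The next three lemmas are the results that we quote. The first is the Haagerup--Paulsen--Wittstock representation theorem.

\begin{lem}[Theorem 8.4 in \cite{Pa}]\label{lem2.2}
Let $A$ be a unital $C^*$-algebra and let $\theta\colon A\to B(H)$ be a completely bounded linear map. There are a $*$-representation $\pi\colon A\to B(K)$ and bounded operators $V,W\colon H\to K$ such that $\theta(a)=V^*\pi(a)W$ for $a\in A$.
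\end{lem}

The second is the standard consequence of the Ryll-Nardzewski fixed point theorem that the weakly almost periodic functions have an invariant mean. We extend that mean to a state on $\ell^\infty(G)$ by the Hahn--Banach theorem.

\begin{lem}[\S3.1 in \cite{Gr}]\label{lem2.3}
Every group $G$ has a mean $m$ such that $m(f_v)=m(f)$ whenever $f$ is weakly almost periodic and $v\in G$.
\end{lem}

The third is the decomposition of a functional into normal and singular parts.

\begin{lem}[Theorem III.2.14 in \cite{T}]\label{lem2.4}
For a von Neumann algebra $P$, there is a contractive linear projection $\nu\colon P^*\to P_*$ such that $\nu(\omega\circ C)=\nu(\omega)\circ C$ whenever $\omega\in P^*$ and $C$ is one of the maps $L_a$, $R_a$, $a\in P$.
\end{lem}

\section{The algebraic tensor product}\label{sec3}

From now on $M$ and $N$ are arbitrary type II$_1$ von Neumann algebras, regarded as commuting subalgebras of $P=M\vt N$, and $M\otimes N$ is their algebraic tensor product. Since $P$ is finite, each nonzero $z\in P$ satisfies $\tau(zz^*)>0$ for some normal tracial state $\tau$ \cite[\S V.2]{T}. We fix a group $G\subseteq\cl U(N)$ and a right invariant mean $m_G$ as in Lemma \ref{lem2.1}, and means $m_M$ on $\cl U(M)$ and $m_N$ on $\cl U(N)$ as in Lemma \ref{lem2.3}.

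Any mean $m$ on a subgroup of $\cl U(P)$ defines an averaging operator $E$ on $\cl L^1(P)$ by
\begin{equation}\label{eq3.1}
(ET)(x)=\int u^*T(ux)\,dm(u),\qquad x\in P.
\end{equation}
It is immediate from this formula that $E$ is a linear contraction satisfying
\begin{equation}\label{eq3.2}
E(\id)=\id,\qquad E(R_aT)=R_aE(T),\qquad E(TR_a)=E(T)R_a,\qquad a\in P.
\end{equation}
These properties are preserved under composition. We write $E_G$, $E_M$ and $E_N$ for the operators given by our three means.

\begin{lem}\label{lem3.1}
Let $T\in\cl L^1(P)$ be left $G$-modular and let $\tau$ be a normal tracial state on $P$. Then $f(u)=\tau(u^*T(u))$ is weakly almost periodic on $\cl U(M)$.
\end{lem}

\begin{proof}
We first replace $T$, without changing $f$, by a map which is completely bounded on $M$. Define
\begin{equation}\label{eq3.3}
\theta(x)=\int T(xw^*)w\,dm_G(w),\qquad x\in P.
\end{equation}
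Then $\|\theta\|\le\|T\|$ and $\theta$ is left $G$-modular. Right invariance of $m_G$ also gives $\theta(xg)=\theta(x)g$ for $g\in G$. If $u\in\cl U(M)$ and $w\in G$, then $u$ and $w$ commute, so
\[
\tau(u^*T(uw^*)w)=\tau(w^*u^*T(u)w)=f(u).
\]
Averaging over $w$ gives $f(u)=\tau(u^*\theta(u))$.

For $x\in M$ and $g\in G$ we have $g\theta(x)=\theta(gx)=\theta(xg)=\theta(x)g$. Thus both $M$ and $\theta(M)$ lie in $G'\cap P$. Let $(e_{ij})$ be matrix units for a unital copy of $\bb M_{2^k}$ in the span of $G$. The map $[y_{ij}]\mapsto\sum y_{ij}e_{ij}$ is an injective $*$-homomorphism of $\bb M_{2^k}(G'\cap P)$ into $P$, and hence is isometric. Consequently, for $x_{ij}\in M$,
\begin{equation}\label{eq3.4}
\big\|[\theta(x_{ij})]\big\|=\Big\|\sum_{i,j}\theta(x_{ij})e_{ij}\Big\|=\Big\|\theta\Big(\sum_{i,j}x_{ij}e_{ij}\Big)\Big\|\le\|T\|\,\big\|[x_{ij}]\big\|.
\end{equation}
As $k$ is arbitrary, $\theta|_M$ is completely bounded.

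Let $\sigma$ be the GNS representation of $\tau$, with cyclic vector $\Omega$. By Lemma \ref{lem2.2} we may write $\sigma(\theta(x))=V^*\pi(x)W$ for $x\in M$, where $\pi$ represents $M$ on a Hilbert space $K$. For $u,v\in\cl U(M)$, the trace property gives
\begin{equation}\label{eq3.5}
f(uv)=\tau(u^*\theta(uv)v^*)=\big\langle\pi(v)W\sigma(v^*)\Omega,\ \pi(u^*)V\sigma(u)\Omega\big\rangle.
\end{equation}
Define a bounded linear map $\Phi\colon K\to\ell^\infty(\cl U(M))$ by $(\Phi\zeta)(u)=\langle\zeta,\pi(u^*)V\sigma(u)\Omega\rangle$. By \eqref{eq3.5}, every translate $f_v$ lies in the image under $\Phi$ of the closed ball of radius $\|W\|$ in $K$. This ball is weakly compact, and so is its image.
\end{proof}

\begin{lem}\label{lem3.2}
If $T\in\cl L^1(P)$ is left $G$-modular, then $E_MT$ is left $M$-modular.
\end{lem}

\begin{proof}
Put $S=E_MT$, and fix $x,y\in P$, $v\in\cl U(M)$ and a normal tracial state $\tau$. The map $t\mapsto T(tx)y$ is left $G$-modular, so $f(u)=\tau(u^*T(ux)y)$ is weakly almost periodic on $\cl U(M)$ by Lemma \ref{lem3.1}. Hence
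\begin{equation}\label{eq3.6}
\tau(v^*S(vx)y)=m_M(f_v)=m_M(f)=\tau(S(x)y).
\end{equation}
Let $z=v^*S(vx)-S(x)$ and take $y=z^*$. Then $\tau(zz^*)=0$ for every $\tau$, so $z=0$. Thus $S(vx)=vS(x)$, and the result follows because $\cl U(M)$ spans $M$.
\end{proof}

\begin{pro}\label{pro3.3}
For every $T\in\cl L^1(P)$, the map $E_NE_ME_GT$ is left $(M\otimes N)$-modular.
\end{pro}

\begin{proof}
Right invariance of $m_G$ shows that $E_GT$ is left $G$-modular, so $S=E_ME_GT$ is left $M$-modular by Lemma \ref{lem3.2}. In particular, $S$ is left modular over the subgroup of $\cl U(M)$ obtained by applying Lemma \ref{lem2.1} to $M$. Lemma \ref{lem3.2}, with $M$ and $N$ interchanged, now shows that $E_NS$ is left $N$-modular. It is also left $M$-modular, since $u^*S(uax)=au^*S(ux)$ for $u\in\cl U(N)$, $a\in M$ and $x\in P$.
\end{proof}

\section{The von Neumann tensor product}\label{sec4}

The maps produced by Proposition \ref{pro3.3} need not be normal. Taking their normal parts extends the module property to all of $P$.

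\begin{pro}\label{pro4.1}
There is a linear contraction $\Lambda\colon\cl L^1(P)\to P$ such that, for $T\in\cl L^1(P)$ and $a\in P$,
\begin{equation}\label{eq4.1}
\Lambda(\id)=I,\qquad\Lambda(R_aT)=\Lambda(T)a,\qquad\Lambda(TR_a)=a\Lambda(T).
\end{equation}
\end{pro}

\begin{proof}
Let $\nu$ be as in Lemma \ref{lem2.4}. For $S\in\cl L^1(P)$, let $S^\nu$ be the adjoint of the operator $\omega\mapsto\nu(\omega\circ S)$ on $P_*$. Thus $S^\nu$ is the normal map on $P$ determined by
\[
\omega\circ S^\nu=\nu(\omega\circ S),\qquad\omega\in P_*.
\]
The assignment $S\mapsto S^\nu$ is a linear contraction which fixes $\id$. If $C$ is $L_a$ or $R_a$, then
\begin{equation}\label{eq4.2}
(CS)^\nu=CS^\nu,\qquad(SC)^\nu=S^\nu C.
\end{equation}
The first identity holds because $\omega\circ C\in P_*$ for $\omega\in P_*$, and the second follows from Lemma \ref{lem2.4}.

Now put $\rho(T)=(E_NE_ME_GT)^\nu$. By \eqref{eq4.2}, $\rho$ is a linear contraction with the three properties in \eqref{eq3.2}. By \eqref{eq4.2} and Proposition \ref{pro3.3}, each $\rho(T)$ is left $(M\otimes N)$-modular. Setting $\Lambda(T)=\rho(T)(I)$, we therefore have
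\begin{equation}\label{eq4.3}
\rho(T)(a)=a\Lambda(T)
\end{equation}
for $a\in M\otimes N$. Both sides are ultraweakly continuous in $a$, so \eqref{eq4.3} holds for all $a\in P$. The first two identities in \eqref{eq4.1} follow by evaluating those of \eqref{eq3.2}, for $\rho$, at $I$. For the third, $\Lambda(TR_a)=(\rho(T)R_a)(I)=\rho(T)(a)=a\Lambda(T)$.
\end{proof}

The theorem of Pop and Smith is the case $n=2$ of the following.

\begin{thm}\label{thm4.2}
For all type {\rm II}$_1$ von Neumann algebras $M$ and $N$ and all $n\ge1$,
\begin{equation}\label{eq4.4}
H^n(M\vt N,M\vt N)=0.
\end{equation}
Moreover, each bounded $n$-cocycle $\phi$ equals $\partial\xi$ for some $\xi$ with $\|\xi\|\le\|\phi\|$.
\end{thm}

\begin{proof}
Define $\xi\in\cl L^{n-1}(P)$ by
\begin{equation}\label{eq4.5}
\xi(a_1,\dots,a_{n-1})=\Lambda\big(x\mapsto\phi(x,a_1,\dots,a_{n-1})\big).
\end{equation}
Then $\|\xi\|\le\|\phi\|$. The equation $\partial\phi(x,a_1,\dots,a_n)=0$ reads
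\begin{align*}
x\phi(a_1,\dots,a_n)={}&\phi(xa_1,a_2,\dots,a_n)+\sum_{i=1}^{n-1}(-1)^i\phi(x,a_1,\dots,a_ia_{i+1},\dots,a_n)\\
&+(-1)^n\phi(x,a_1,\dots,a_{n-1})a_n.
\end{align*}
Regard each term as a linear map of $x$ and apply $\Lambda$. By \eqref{eq4.1},
\begin{align*}
\phi(a_1,\dots,a_n)={}&a_1\xi(a_2,\dots,a_n)+\sum_{i=1}^{n-1}(-1)^i\xi(a_1,\dots,a_ia_{i+1},\dots,a_n)\\
&+(-1)^n\xi(a_1,\dots,a_{n-1})a_n,
\end{align*}
which says that $\phi=\partial\xi$.
\end{proof}

\begin{rem}\label{rem4.3}
The vanishing in degrees $n\ge3$ is already contained in \cite{OA}, so it is the proof of Theorem \ref{thm4.2} that is new. We have used only that $P$ is finite and is generated by two commuting unital type II$_1$ subalgebras. Each of these supplies the matrix units which allow averaging over the other, and so the argument does not recover the full theorem of \cite{OA}.\hfill$\square$
\end{rem}

\begin{thebibliography}{99}

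\bibitem{Cam} J. Cameron, Hochschild cohomology of II$_1$ factors with Cartan masas, arXiv:math/0701147.

\bibitem{CES} E. Christensen, E. G. Effros and A. M. Sinclair, Completely bounded multilinear maps and $C^*$-algebraic cohomology, \emph{Invent. Math.} 90 (1987), 279--296.

\bibitem{CPSS} E. Christensen, F. Pop, A. M. Sinclair and R. R. Smith, Hochschild cohomology of factors with property $\Gamma$, \emph{Ann. of Math.} 158 (2003), 635--659.

\bibitem{CS} E. Christensen and A. M. Sinclair, Module mappings into von Neumann algebras and injectivity, \emph{Proc. London Math. Soc.} 71 (1995), 618--640.

\bibitem{Gr} F. P. Greenleaf, \emph{Invariant means on topological groups and their applications}, Van Nostrand, New York, 1969.

\bibitem{H} U. Haagerup, Group $C^*$-algebras without the completely bounded approximation property, \emph{J. Lie Theory} 26 (2016), 861--887.

\bibitem{HKL} U. Haagerup, S. Knudby and T. de Laat, A complete characterization of connected Lie groups with the Approximation Property, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 927--946.

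\bibitem{JKR} B. E. Johnson, R. V. Kadison and J. R. Ringrose, Cohomology of operator algebras III. Reduction to normal cohomology, \emph{Bull. Soc. Math. France} 100 (1972), 73--96.

\bibitem{Jo} P. Jolissaint, A characterization of completely bounded multipliers of Fourier algebras, \emph{Colloq. Math.} 63 (1992), 311--313.

\bibitem{K} R. V. Kadison, Derivations of operator algebras, \emph{Ann. of Math.} 83 (1966), 280--293.

\bibitem{KR1} R. V. Kadison and J. R. Ringrose, Cohomology of operator algebras I. Type I von Neumann algebras, \emph{Acta Math.} 126 (1971), 227--243.

\bibitem{KR2} R. V. Kadison and J. R. Ringrose, Cohomology of operator algebras II. Extended cobounding and the hyperfinite case, \emph{Ark. Mat.} 9 (1971), 55--63.

\bibitem{OA} OpenAI, Vanishing of higher bounded Hochschild cohomology, preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem{Pa} V. I. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

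\bibitem{PS} F. Pop and R. R. Smith, Vanishing of second cohomology for tensor products of type II$_1$ von Neumann algebras, \emph{J. Funct. Anal.} 258 (2010); arXiv:0907.3244.

\bibitem{S} S. Sakai, Derivations of $W^*$-algebras, \emph{Ann. of Math.} 83 (1966), 273--279.

\bibitem{SSbook} A. M. Sinclair and R. R. Smith, \emph{Hochschild cohomology of von Neumann algebras}, London Math. Soc. Lecture Note Series 203, Cambridge University Press, 1995.

\bibitem{SSc} A. M. Sinclair and R. R. Smith, The Hochschild cohomology problem for von Neumann algebras, \emph{Proc. Natl. Acad. Sci. USA} 95 (1998), 3376--3379.

\bibitem{T} M. Takesaki, \emph{Theory of operator algebras I}, Springer, New York, 1979.

\bibitem{X} G. Xu, Herz--Schur multipliers and weakly almost periodic functions on locally compact groups, \emph{Trans. Amer. Math. Soc.} 349 (1997), 2525--2536.

\end{thebibliography}

\end{document}
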